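\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,xcolor}
\usepackage{ytableau}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PTab}{\mathrm{ShSSYT}}
\newcommand{\QTab}{\underline{\mathrm{ShSSYT}}}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
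\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for mixed jeu de taquin and Cho's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estupi\~n\'an-Salamanca and Pechenik (2026) solved a problem of Cho (2013) by
defining skew plactic Schur $P$-functions and showing that they expand in
Serrano's (2010) plactic Schur $P$-functions with the same coefficients as their
commutative counterparts. They also constructed a \emph{mixed jeu de taquin} and
showed that it computes Haiman's (1989) mixed insertion. We give short proofs of
both theorems in full generality. The first follows from one bijection, with no
appeal to a Littlewood--Richardson rule. The second follows from an induction on
the entries of the tableau.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schur $P$-functions} $P_\lambda$, indexed by strict partitions, are
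generating functions for shifted tableaux. Their products
\[
P_\lambda \cdot P_\mu = \sum_\nu b_{\lambda,\mu}^\nu P_\nu
\]
define the \emph{shifted Littlewood--Richardson coefficients}, which arise in the
projective representation theory of symmetric groups and in the cohomology of
maximal orthogonal Grassmannians. For ordinary Schur functions, a single theory
ties together insertion, jeu de taquin, and the plactic monoid \cite{Fulton}. For
shifted tableaux there are two theories. That of Sagan \cite{Sagan} and Worley
\cite{Worley} comes with a jeu de taquin, while Haiman's \emph{mixed insertion}
\cite{Haiman89} comes with Serrano's \emph{shifted plactic monoid} \cite{Serrano}.

Serrano lifted each $P_\lambda$ to a series $\cP_\lambda$ over this monoid and
proposed a lift of the skew functions $P_{\nu/\mu}$. Cho showed that the proposed
lift can fall outside the ring generated by the $\cP_\lambda$, and she asked for
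a replacement.

\begin{problem}[{\cite[Open Problem~7.12(1)]{Cho}}]\label{prob:Cho}
Find a plactic analogue $\cP_{\nu/\mu}$ of $P_{\nu/\mu}$ that lies in the ring
generated by the $\cP_\lambda$ and records the expansion of $P_{\nu/\mu}$ in the
$P_\lambda$.
\end{problem}

Estupi\~n\'an-Salamanca and Pechenik \cite{EP} prove two main theorems. One
\cite[Theorem~4.6]{EP} solves Problem~\ref{prob:Cho} by means of Sagan--Worley
rectification. The other \cite[Theorem~3.13]{EP} shows that a new sliding
algorithm computes mixed insertion. We reprove both, using none of the lemmas of
\cite{EP}.

The solution to Problem~\ref{prob:Cho} rests on counting the skew tableaux with a
given rectification. This count goes back to Sagan and Worley, and is stated in
\cite[Proposition~7.3]{Cho}. In \cite{EP}, it is obtained by following the
southwestmost entry of each value through a slide, separating three kinds of
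target tableau, and finally quoting the shifted Littlewood--Richardson rule. We
treat all targets at once and quote no such rule. Recording the boxes vacated
during rectification matches the tableaux to be counted with a set that visibly
depends only on the shape of the target. The only global fact about jeu de taquin
that we import is the confluence of Sch\"utzenberger's classical, unshifted
algorithm.

The tools in this argument are known. Recording vacated boxes is the
\emph{switching} or \emph{infusion} of \cite{Haiman92,BSS,TY09}, and we analyze it
with Fomin's growth diagrams \cite{Fomin99}, as Thomas and Yong \cite{TY16} do for
standard shifted tableaux. The closest earlier work is that of Choi, Nam, and Oh
\cite{CNO}, who switch two arbitrary shifted tableaux using seven local moves. We
keep one of the two tableaux standard, so that nothing is needed beyond the slides
themselves.

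For mixed jeu de taquin, the proof in \cite{EP} develops seven lemmas on the
sliding process and then inducts on a class of \emph{singular} entries. We instead
write down the intermediate configurations. Each consists of the mixed insertion
into an initial segment of the tableau, together with the larger entries, which
have not yet moved. Building an insertion from initial segments is again an idea
of Fomin \cite{Fomin95}; see \cite{Worley23} for its use with mixed insertion of
permutations.

\medskip
{\bf The sections are arranged as follows.} Section~\ref{sec:background} fixes
notation, mostly that of \cite{EP}. Section~\ref{sec:mixed} treats mixed jeu de
taquin (Theorem~\ref{thm:mixed}), and Section~\ref{sec:Cho} treats
Problem~\ref{prob:Cho} (Theorem~\ref{thm:Cho}). These two sections are independent
of each other.

\section{Background and definitions}\label{sec:background}

We identify a strict partition $\lambda$ with its \newword{straight shape}, the set
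of boxes $(i,j)$ with $i \leq j < i+\lambda_i$, drawn in matrix coordinates. A
\newword{corner} of $\lambda$ is a box whose removal leaves a straight shape. The
boxes $(i,i)$ are \newword{diagonal}, and the skew shape $\nu/\mu$ has
$\diag(\nu/\mu) = \ell(\nu)-\ell(\mu)$ of them.

Our alphabet is $\lo1<\hi1<\lo2<\hi2<\cdots$. The letter $\lo x$ is \newword{low},
the letter $\hi x$ is \newword{high}, and both have \newword{value} $x$. A bold
letter may be either low or high. A \newword{$Q$-tableau} is a filling of a skew
shape that weakly increases along rows and columns, with no low letter repeated in
a row and no high letter repeated in a column. It is \newword{semistandard} if its
diagonal entries are high. We write $\QTab(\nu/\mu)$ and $\PTab(\nu/\mu)$ for the
sets of $Q$-tableaux and of semistandard tableaux of shape $\nu/\mu$. A diagonal box
has no neighbour to the west or south, so its entry may be made low or high at
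will. Hence the map
\begin{equation}\label{eq:F}
F\colon \QTab(\nu/\mu)\to\PTab(\nu/\mu)
\end{equation}
that raises all diagonal entries is onto and $2^{\diag(\nu/\mu)}$-to-one.

The \newword{standard order} lists the entries of a $Q$-tableau $S$ from least to
greatest, taking equal low entries from north to south and equal high entries from
west to east. The words \emph{first} and \emph{last}, applied to entries, refer to
this order. It increases along rows and columns, so numbering the entries
$1,2,\dots$ in this order gives a \newword{standard} tableau $\std(S)$. (Entries of
standard tableaux are high, but we omit the bars.)

No entry lies strictly south and strictly east of another of the same value.
Otherwise, the entry in the row of the upper one and the column of the lower one
would have to be both high and low. In particular,
\begin{equation}\label{eq:diag}
\text{a diagonal $\lo x$ is the last $\lo x$, and a diagonal $\hi x$ is the first
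$\hi x$.}
\end{equation}

Give a tableau the weight $\prod_i t_i^{m_i}$, where $m_i$ counts its entries of
value $i$. The generating functions of $\PTab(\nu/\mu)$ and $\QTab(\nu/\mu)$ are
$P_{\nu/\mu}$ and $Q_{\nu/\mu}=2^{\diag(\nu/\mu)}P_{\nu/\mu}$. The $Q_\lambda$ are
linearly independent, and the duality between $P$- and $Q$-functions gives
\begin{equation}\label{eq:skewQ}
Q_{\nu/\mu}=\sum_\lambda b_{\lambda,\mu}^\nu Q_\lambda;
\end{equation}
see \cite[III.5 and III.8]{Macdonald}.

To insert a letter into a row or column, let it \newword{bump} (replace) the first
entry that is strictly greater; if there is none, append it. The
\newword{mixed insertion} \cite{Haiman89,Serrano} of $\hi y$ into
$T\in\PTab(\lambda)$ starts by inserting $\hi y$ into row $1$. An entry bumped from
$(i,j)$ is inserted into row $i+1$ if it is high and $i<j$. Otherwise, it is made
low and inserted into column $j+1$. The process stops when a letter is appended.
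The result $T\leftarrow\hi y$ is a semistandard tableau of straight shape, with one
more box than $T$.

The elements of the \newword{shifted plactic monoid} are the classes $[T]$ of words
with a common mixed insertion tableau $T$, and the \newword{plactic Schur
$P$-function} is
\[
\cP_\lambda=\sum_{T\in\PTab(\lambda)}[T]
\]
\cite{Serrano}. (In \cite{EP}, the same series is written using one representative
word from each class.)

\section{Mixed jeu de taquin}\label{sec:mixed}

We begin with the algorithm, whose rules are given pictorially in
\cite[Definition~3.1]{EP}.

\begin{definition}[\cite{EP}]
Given a skew semistandard tableau, fill the bottom row of its inner shape with
bullets. Call an entry \newword{available} if the box directly north or directly
west of it holds a bullet. Let $\bz$ be the first available entry, and let
$\mathsf N$, $\mathsf W$, $\mathsf{NW}$ be the boxes next to it in those
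directions. Exchange $\bz$ with a bullet by the earliest rule that applies.
\begin{enumerate}[label=(M\arabic*)]
\item If $\mathsf{NW}$ and $\mathsf N$ hold bullets, and either $\mathsf W$ holds a
bullet or $\bz$ is diagonal, then $\bz$ moves to $\mathsf{NW}$.
\item If $\mathsf N$ and $\mathsf W$ hold bullets and $\mathsf{NW}$ holds an entry
different from $\bz$, then $\bz$ moves to $\mathsf N$ if low and to $\mathsf W$ if
high.
\item If $\mathsf N$ and $\mathsf W$ hold bullets and $\mathsf{NW}$ holds an entry
equal to $\bz$, then $\bz$ moves to $\mathsf N$ if high and to $\mathsf W$ if low.
It is raised if it lands on the diagonal.
\item If $\mathsf W$ is diagonal and holds a bullet, and $\bz=\lo z$ has $\hi z$
directly south of it, then $\bz$ moves to $\mathsf W$ and is raised, and the
$\hi z$ moves north.
\item If $\mathsf W$ is diagonal and holds a bullet, then $\bz$ moves there and is
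made high. If $\bz$ is high and diagonal, $\mathsf N$ holds a bullet, and
$\mathsf{NW}$ holds an entry, then $\bz$ moves to $\mathsf N$ and is made low.
\item Otherwise, $\bz$ moves to whichever of $\mathsf N$, $\mathsf W$ holds a
bullet.
\end{enumerate}
Repeat, discarding any bullet that has no entry weakly southeast of it. When
nothing is available, start again with the new inner shape. The straight tableau
finally reached is the \newword{mixed rectification}, denoted
$\rect_{\mathrm{mix}}$.
\end{definition}

Fix $T\in\PTab(\lambda)$ and a high letter $\hi y$. Form $T\oplus\hi y$ by moving
each entry of $T$ from its box $\cc$ to $\cc^+\coloneqq\cc+(1,1)$, and placing
$\hi y$ in row $1$, strictly east of all these entries. The inner shape is a single
row.

Let $T_0$ consist of the entries of $T$ that are at most $\hi y$. List the other
entries in standard order as $\bz_1,\dots,\bz_n$, and let $\cc_1,\dots,\cc_n$ be
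their boxes in $T$. Let $T_k$ consist of $T_0$ and $\bz_1,\dots,\bz_k$. Put
\[
I_k\coloneqq T_k\leftarrow\hi y,
\]
and let $\dd_k$ be the box of $I_k$ that is not in $T_k$. Thus $\dd_k$ is a corner
of $I_k$, and $I_0$ is $T_0$ with $\hi y$ appended to row $1$.

\begin{lemma}\label{lem:insertion}
Let $k\geq1$ and $\cc_k=(i,j)$. Then $I_k$ is obtained from $I_{k-1}$ as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\cc_k\neq\dd_{k-1}$, put $\bz_k$ in $\cc_k$.
\item If $\cc_k=\dd_{k-1}$, $\bz_k$ is high, and $i<j$, append $\bz_k$ to row $i+1$.
\item Otherwise, make $\bz_k$ low and append it to column $j+1$.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, the entry of $I_{k-1}$ in $\cc_k$ is
strictly less than $\bz_k$.
\end{lemma}

\begin{proof}
We induct on $k$. The entry $\bz_k$ ends both its row and its column of $T_k$. So
the insertion into $T_k$ copies the insertion into $T_{k-1}$ until the final step,
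at which the latter puts a letter $\bx$ in $\dd_{k-1}$. In case (a), this box is
empty in $T_k$ too, and we are done.

Now let $\cc_k=\dd_{k-1}$. We claim that $\bx<\bz_k$. This is clear if $\bx$ is the
inserted letter $\hi y$. If it is not, then $\bx$ was placed by (b) or (c) at some
stage $h<k$, and $\bx\leq\bz_h\leq\bz_k$. Suppose that these three letters are
equal. Since $\cc_h$ is a corner of $I_{h-1}$, rule (b) placed a high letter weakly
west of $\cc_h$, or rule (c) placed a low letter weakly north of $\cc_h$. The box so
filled is $\cc_k$, contradicting that $\bz_k$ follows $\bz_h$ in the standard order.

So $\bx$ bumps $\bz_k$, leaving $I_{k-1}$. The bumped letter goes to row $i+1$ or
column $j+1$, as in the statement. It is appended there because no entry of
$I_{k-1}$ exceeds it. (If it has just been lowered, this holds by \eqref{eq:diag}.)
\end{proof}

\begin{theorem}[{\cite[Theorem~3.13]{EP}}]\label{thm:mixed}
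For every semistandard tableau $T$ of straight shape and every high letter $\hi y$,
\[
\rect_{\mathrm{mix}}(T\oplus\hi y)=T\leftarrow\hi y.
\]
\end{theorem}

\begin{proof}
Let $C_k$ be the configuration made of $I_k$, in its usual position, together with
$\bz_{k+1},\dots,\bz_n$ in their starting boxes $\cc_{k+1}^+,\dots,\cc_n^+$. We show
that mixed rectification passes through $C_0,\dots,C_n$. This suffices, as
$C_n=T\leftarrow\hi y$.

Three observations will be used throughout. Entries move only north and west, so
every unoccupied box weakly northwest of an entry holds a bullet. Entries that fill
a straight shape are not available. Finally, the first unmoved entry of $T$ has no
other unmoved entry weakly northwest of it.

Let $\bz$ be an entry of $T_0$, with box $\cc$ in $T$. Suppose that the entries
before $\bz$ have returned to their boxes in $T$ and that nothing else has moved.
Then the neighbours of $\cc^+$ to the north, the northwest, and (unless $\cc$ is
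diagonal) the west hold bullets. As $\bz$ precedes the adjoined $\hi y$, it is the
first available entry, and (M1) returns it to $\cc$. In this way, $T_0$ is
reassembled. Next, $\hi y$ travels west along row $1$ as far as it can, and we reach
$C_0$.

Suppose that we have reached $C_{k-1}$, and write $\bz=\bz_k$ and $\cc_k=(i,j)$. The
straight shape of $I_{k-1}$ has only one box outside $T_{k-1}$, so it contains no
box weakly southeast of $\cc_k$, except possibly $\cc_k$ itself. Hence the north
neighbour of $\bz$ holds a bullet, as does the west neighbour if $i<j$. So $\bz$ is
the first available entry. It stays first while it is available, since moving north
or west, or being lowered, cannot make it later in the standard order. We follow it
in the three cases of Lemma~\ref{lem:insertion}.

\smallskip
{\sf Case (a):} The box $\cc_k$ holds a bullet, and (M1) moves $\bz$ there.

\smallskip
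{\sf Case (b):} The box $\cc_k$ holds an entry less than $\bz$, so (M2) moves $\bz$
west to $(i+1,j)$. From now on its north neighbour lies in $I_{k-1}$. Being high, it
continues west unchanged, by (M5) or (M6), until it is appended to row $i+1$ of
$I_{k-1}$.

\smallskip
{\sf Case (c):} Again $\cc_k$ holds an entry less than $\bz$. Now $\bz$ moves north
to $(i,j+1)$, by (M2) if it is low, and by (M5), which lowers it, if it is diagonal.
From now on its west neighbour lies in $I_{k-1}$. It continues north by (M6) until
it is appended to column $j+1$ of $I_{k-1}$.

\smallskip
In each case, Lemma~\ref{lem:insertion} says that we have reached $C_k$.
\end{proof}

\begin{example}
\ytableausetup{centertableaux}
Here is $T\oplus\hi2$ for a tableau $T$ of shape $(4,2)$, followed by $C_0$, $C_3$,
and $C_5=T\leftarrow\hi2$. The entries $\hi3,\lo4,\hi4,\hi5,\hi6$ fall under cases
(b), (a), (c), (b), (a), respectively.
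\begin{gather*}
\begin{ytableau}
\bullet&\bullet&\bullet&\bullet&\bullet&\hi2\\
\none&\hi1&\hi3&\lo4&\hi6\\
\none&\none&\hi4&\hi5
\end{ytableau}
\quad\to\quad
\begin{ytableau}
\hi1&\hi2&\bullet&\bullet&\bullet\\
\none&\bullet&\hi3&\lo4&\hi6\\
\none&\none&\hi4&\hi5
\end{ytableau}\\[6pt]
\to\quad
\begin{ytableau}
\hi1&\hi2&\lo4&\bullet&\bullet\\
\none&\hi3&\lo4&\bullet&\hi6\\
\none&\none&\bullet&\hi5
\end{ytableau}
\quad\to\quad
\begin{ytableau}
\hi1&\hi2&\lo4&\hi6\\
\none&\hi3&\lo4\\
\none&\none&\hi5
\end{ytableau}
\end{gather*}
\end{example}

Entries in rows above the bullets are never available. So, applying
Theorem~\ref{thm:mixed} once per row, the tableau with $\hi{w_i}$ in box
$(r+1-i,\,r-1+i)$ mixed rectifies to the mixed insertion tableau of the word
$w_1\cdots w_r$.

\section{The solution to Cho's problem}\label{sec:Cho}

From here on, slides are those of Sagan and Worley \cite{Sagan,Worley}, in the form
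for $Q$-tableaux used in \cite{Cho,EP}. To \newword{slide} $S\in\QTab(\nu/\mu)$ into
a corner of $\mu$, put a bullet in that corner and repeatedly exchange it with the
smaller of its east and south neighbours (or with the only one present). A tie goes
to the east neighbour if the letters are low, and to the south neighbour if they are
high. At the diagonal, two \newword{exceptional moves} take priority:
\ytableausetup{centertableaux}
\begin{equation}\label{eq:exceptional}
\begin{ytableau}\bullet&\lo x\\ \none&\lo x\end{ytableau}
\;\to\;
\begin{ytableau}\lo x&\hi x\\ \none&\bullet\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau}\bullet&\lo x\\ \none&\hi x\end{ytableau}
\;\to\;
\begin{ytableau}\hi x&\hi x\\ \none&\bullet\end{ytableau}\,.
\end{equation}
When the bullet has neither neighbour, its box is \newword{vacated}. This defines an
operation on $Q$-tableaux, and it preserves weight.

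A standard tableau $A$ of shape $\mu$ prescribes an order of slides: slide into its
boxes from the largest label to the smallest. The result is the
\newword{rectification} $\rect_A(S)$. It is known not to depend on $A$, which is why
\cite{EP} writes $\rect(S)$. Our argument works for each $A$ separately, and it needs
this independence only for standard tableaux. We include a proof of that case. It
uses the doubling construction of Worley \cite{Worley} and Haiman \cite{Haiman89};
compare \cite[\S3]{CTY}.

\begin{lemma}[\cite{Sagan,Worley}]\label{lem:confluence}
The rectification of a standard tableau does not depend on the order of slides.
\end{lemma}

\begin{proof}
Sch\"utzenberger's theorem \cite[\S1.2]{Fulton} is the same statement for unshifted
skew semistandard tableaux, where a tie goes to the south neighbour. Given a standard
shifted tableau $U$, write each entry $U(i,j)$ in both of the boxes $(i,j+1)$ and
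$(j,i)$. This gives an unshifted semistandard tableau $\widetilde U$, which
determines $U$ and is straight when $U$ is. So it is enough to see that sliding $U$
into $(i,j)$ amounts to sliding $\widetilde U$ into $(i,j+1)$ and then into $(j,i)$.

The first of these slides imitates the shifted slide in the upper copy of $U$. The
bullet could leave that copy only by moving south from a box $(r,r+1)$. It does not,
because its south neighbour $U(r+1,r+1)$ exceeds its east neighbour $U(r,r+1)$.

The second slide imitates the shifted slide, transposed, in the lower copy. The
bullet could leave that copy only by moving east from a box $(r,r)$. Its east
neighbour, if there is one, is then $U(r,r+1)$, brought there by the first slide.
Its south neighbour is the other copy of $U(r,r+1)$, which wins the tie.
\end{proof}

We view a standard tableau of shape $\nu/\mu$ as a chain of straight shapes
$\mu=\gamma_0\subset\dots\subset\gamma_n=\nu$, where $\gamma_j/\gamma_{j-1}$ is the
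box labelled $j$. Let $\gamma'_0\subset\dots\subset\gamma'_n$ be the chain after a
slide. Once the labels less than $j$ have had their turn, the bullet is in the box
$\gamma_{j-1}/\gamma'_{j-1}$, and $j$ moves exactly when it is adjacent to that box.
This is Fomin's local rule \cite{Fomin99}:
\begin{equation}\label{eq:growth}
\{\gamma_{j-1},\gamma'_j\}
=\{\text{straight shapes strictly between $\gamma'_{j-1}$ and $\gamma_j$}\}.
\end{equation}
The two sides have one element if the boxes are adjacent, and two otherwise. The rule
determines either of $\gamma_{j-1},\gamma'_j$ from the other three shapes. In
particular, a slide on a standard tableau is undone by the usual reverse slide, in
which the bullet retraces its path by exchanging with the larger of its north and
west neighbours.

The next lemma carries this over to $Q$-tableaux. Both parts are familiar, and the
reflection in the proof appears, for instance, in \cite[\S2]{GLP}.

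\begin{lemma}\label{lem:slides}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Slides commute with $\std$. In particular, $S$ and $\std(S)$ vacate the same
box.
\item Given a $Q$-tableau $S'$ and a box $\dd$ that can be added to its outer shape,
exactly one slide of exactly one $Q$-tableau produces $S'$ and vacates $\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A tie goes to the entry that is earlier in the standard order. By
\eqref{eq:diag}, the two entries in an exceptional move are consecutive in this
order. So the bullet takes the same path in $S$ as in $\std(S)$, and it remains to
see that the standard order is preserved. Each entry moves at most one step, north or
west. Hence equal low entries cannot pass each other vertically, and equal high
entries cannot pass each other horizontally. Finally, by \eqref{eq:diag}, both before
and after an exceptional move the entries of value $x$ come in this order: the other
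copies of $\lo x$, the entry that moves west, the entry that moves north, and the
other copies of $\hi x$.

(b) For large $N$, reflect boxes by $(i,j)\mapsto(N-j,N-i)$ and exchange letters by
$\lo x\leftrightarrow\hi{N-x}$. This involution preserves $Q$-tableaux and reverses
the standard order. Define a reverse slide by reflecting, sliding, and reflecting
back. On standard tableaux, this is the usual reverse slide. So by (a), when we
follow a slide by the reverse slide from the vacated box, the bullet retraces its
path and every entry returns to its box. The exceptional moves are undone as well,
since the reflection turns each move in \eqref{eq:exceptional}, read backwards, into
the other. Thus reverse slides undo slides, and by symmetry slides undo reverse
slides.
\end{proof}

\begin{theorem}\label{thm:count}
Let $\mu\subseteq\nu$, let $A$ be a standard tableau of shape $\mu$, and let
$T\in\QTab(\lambda)$. Then exactly $b_{\lambda,\mu}^\nu$ tableaux
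$S\in\QTab(\nu/\mu)$ satisfy $\rect_A(S)=T$.
\end{theorem}

\begin{proof}
Put $m=|\mu|$ and $n=|\nu|-m$. Let $A'$ be any standard tableau of straight shape
$\mu'\subseteq\nu$ with $m$ boxes, and let $S\in\QTab(\nu/\mu')$. While computing
$T'=\rect_{A'}(S)$, write $i$ in the box vacated by the slide into the box of $A'$
labelled $i$. These labels form a standard tableau $B$ on the boxes of $\nu$ outside
$T'$. By Lemma~\ref{lem:slides}(b), applied $m$ times,
\[
(A',S)\longmapsto(T',B)
\]
is a bijection onto the set of all pairs in which $T'$ is a $Q$-tableau of some
straight shape $\lambda'\subseteq\nu$ with $n$ boxes and $B$ is standard of shape
$\nu/\lambda'$.

We claim that $A'=\rect(B)$. Form an array of shapes $\gamma_{i,j}$, for
$0\leq i\leq m$ and $0\leq j\leq n$, whose row $i$ is the chain of $\std(S)$ after
the slides into the boxes labelled $m,\dots,i+1$. Column $0$ is the chain of $A'$,
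and by Lemma~\ref{lem:slides}(a), column $n$ is the chain of $B$. By
\eqref{eq:growth}, the shapes strictly between $\gamma_{i-1,j-1}$ and $\gamma_{i,j}$
are exactly $\gamma_{i,j-1}$ and $\gamma_{i-1,j}$. This condition is symmetric in
rows and columns, so column $j-1$ arises from column $j$ by a slide. Hence $A'$ is a
rectification of $B$, and by Lemma~\ref{lem:confluence} it is the only one.

Taking $A'=A$ and $T'=T$, we conclude that the number of $S$ with $\rect_A(S)=T$ is
\[
N_\lambda\coloneqq\#\{B\text{ standard of shape }\nu/\lambda:\rect(B)=A\},
\]
which depends on $T$ only through its shape. Since slides preserve weight,
$Q_{\nu/\mu}=\sum_\lambda N_\lambda Q_\lambda$. Comparing with \eqref{eq:skewQ} gives
$N_\lambda=b_{\lambda,\mu}^\nu$.
\end{proof}

\begin{definition}[{\cite[Definition~4.1]{EP}}]
The \newword{skew plactic Schur $P$-function} of shape $\nu/\mu$ is
\[
\cP_{\nu/\mu}\coloneqq 2^{-\diag(\nu/\mu)}\sum_{S\in\QTab(\nu/\mu)}[F(\rect(S))].
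\]
\end{definition}

\begin{theorem}[{\cite[Theorem~4.6]{EP}}]\label{thm:Cho}
For all strict partitions $\mu\subseteq\nu$,
\[
\cP_{\nu/\mu}=\sum_\lambda 2^{\ell(\lambda)-\diag(\nu/\mu)}\,
b_{\lambda,\mu}^\nu\,\cP_\lambda .
\]
Thus $\cP_{\nu/\mu}$ lies in the $\mathbb Q$-algebra generated by the $\cP_\lambda$,
and its coefficients are those of $P_{\nu/\mu}$ in the basis $\{P_\lambda\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:count} and \eqref{eq:F},
\[
2^{\diag(\nu/\mu)}\,\cP_{\nu/\mu}
=\sum_\lambda b_{\lambda,\mu}^\nu\sum_{T\in\QTab(\lambda)}[F(T)]
=\sum_\lambda b_{\lambda,\mu}^\nu\,2^{\ell(\lambda)}\,\cP_\lambda .
\]
Written in terms of $P$-functions, \eqref{eq:skewQ} is the same identity with $P$ in
place of $\cP$.
\end{proof}

\end{document}
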